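\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\title{A short proof that graphs of bounded genus\\ do not transduce 3D-grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gajarsk\'y, Pilipczuk and Pokr\'yvka, and of Hlin\v{e}n\'y and Jedelsk\'y, that no class of bounded Euler genus first-order transduces the 3D-grids. We show directly that a bounded-degree graph transduced from such a class has a balanced cut of size linear in its diameter. The argument rests on Gaifman's theorem, Euler's formula and one pigeonhole lemma.
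\end{abstract}

\section{Introduction}

A \emph{first-order transduction} is a recipe for decoding one graph from another: color the input graph, redefine adjacency by a fixed first-order formula, and discard some vertices. A class $\D$ is \emph{transducible} from a class $\C$ if a single recipe yields every member of $\D$ from some member of $\C$. This relation compares graph classes by what they can encode; see~\cite{survey} for an overview. Negative results about it tend to be hard, since they must exclude all formulas at once.

A basic negative result is that 3D-grids are not transducible from graphs of bounded genus. We know of four proofs, and each passes through a general structure theorem.
\begin{itemize}
\item Gajarsk\'y, Pilipczuk and Pokr\'yvka~\cite{GPP} analyze flips of grids in order to reduce to transductions of bounded range. They then use the product structure theorem~\cite{product} to cut the grid into slices of bounded clique-width, pass from clique-width to treewidth, and contradict a theorem of Berger, Dvo\v{r}\'ak and Norin~\cite{BDN}.
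\item Independently, Hlin\v{e}n\'y and Jedelsk\'y~\cite{HJ1} show that transductions of classes with product structure have, up to perturbations, a dense form of product structure, expressed by $\mathcal{H}$-clique-width. They then show that 3D-grids do not.
\item The same authors~\cite{HJ2} characterize the bounded-degree classes transducible from a surface by drawings with few crossings per edge, which 3D-grids are known not to have. This builds on the description of weakly sparse transductions as congested shallow minors, due to Gajarsk\'y, G{\l}adkowski, Jedelsk\'y, Pilipczuk and Toru\'nczyk~\cite{GGJPT}.
\item Bonnet, Chang, Duron, Geniet and Kwon~\cite{BCDGK} prove that bounded reduced bandwidth is preserved by transductions and fails for 3D-grids. They combine this with the theorem that classes of bounded genus have bounded reduced bandwidth~\cite{BKW}.
\end{itemize}
These structure theorems have value of their own, and we do not reprove them. Our aim is to show that the result on grids needs none of them.

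\paragraph{Our results.} We give a direct proof of the following theorem, where a \emph{cube} is an $N\times N\times N$ grid for some $N$.

\begin{theorem}[\cite{GPP,HJ1}]
\label{thm:main}
If $\C$ is a class of graphs of bounded Euler genus, then there is no transduction $\T$ such that $\T(\C)$ contains all cubes.
\end{theorem}

A \emph{balanced cut} of an $n$-vertex graph is a partition $(X,Y)$ of its vertex set with $|X|,|Y|\ge n/4$. Its \emph{size} is the number of edges between $X$ and $Y$. We derive Theorem~\ref{thm:main} from the next statement.

\begin{theorem}
\label{thm:cuts}
Let $\C$ be a class of bounded Euler genus, $\T$ a transduction and $\Delta\in\N$. There is a number $K$ such that every connected graph $H\in\T(\C)$ of maximum degree at most $\Delta$ and diameter $D\ge1$ has a balanced cut of size at most $KD$.
\end{theorem}

The proof uses two standard tools. One is a corollary of Gaifman's theorem known as the local Feferman--Vaught theorem~\cite{PST,Dreier}. The other is the existence of layered separators, due to Lipton and Tarjan~\cite{LT} in the plane and to Dujmovi\'c, Morin and Wood~\cite{DMW} on surfaces. We include the short proofs of both, so we take for granted only Gaifman's theorem and textbook facts about types and surfaces. We use no product structure, no width parameter and no flips, and we do not reduce to transductions of bounded range.

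Several ideas come from earlier work. Layered separators are used in~\cite{DMW} to bound treewidth by diameter. Balanced cuts of the cube are the obstruction in~\cite{HJ2} and, as we recall it, already in~\cite{HJ1}, where they are set against the diameter by means of an $\mathcal{H}$-clique-width expression. The local Feferman--Vaught theorem is combined with sparsity of the output graph in~\cite{GGJPT}, and a bounded set of exceptional edges appears in~\cite{HJ2}. Our contribution is the observation that one separator of the input graph and two applications of Lemma~\ref{lem:key} are enough.

\subsection{Outline of the proof}

Let $H$ be a graph of bounded degree and diameter $D$ transduced from $G$. We divide $G$ into layers and take a separator of $G$ that splits $V(H)$ evenly and has $O(1)$ vertices in each layer.
\begin{enumerate}
\item A bounded set of vertices of $G$ can locally separate only $O(1)$ edges of $H$, in a sense made precise in Section~\ref{sec:separated}.
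\item Applied to the empty set, this shows that only $O(1)$ edges of $H$ join distant layers, so $H$ occupies $O(D)$ layers. Applied to the part of the separator near one layer, it shows that this layer contributes $O(1)$ edges to the cut. So the cut has size $O(D)$ (Section~\ref{sec:cuts}).
\item The cube of side $N$ has diameter $O(N)$, but its balanced cuts have size $\Omega(N^2)$ (Section~\ref{sec:finish}).
\end{enumerate}

\section{Preliminaries}

We write $\N=\{0,1,2,\ldots\}$ and $[n]=\{1,\ldots,n\}$. Graphs are finite, simple and undirected. All results in this section are known.

\subsection{Logic}

\paragraph{Interpretations and transductions.}
A \emph{colored graph} is a graph, with edge relation $E$, together with finitely many unary predicates. Given a first-order formula $\psi(x,y)$ that defines a symmetric irreflexive relation, let $\psi(G)$ be the graph on $V(G)$ whose edges are the pairs $uv$ with $G\models\psi(u,v)$. A \emph{transduction} $\T$ consists of a finite set of colors and such a formula $\psi$. The class $\T(\C)$ consists of all induced subgraphs of the graphs $\psi(G)$, where $G$ ranges over the members of $\C$ colored in all possible ways.

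\paragraph{Gaifman's theorem.}
Let $B^G_r(v)$ be the set of vertices at distance at most $r$ from $v$ in $G$. A formula $\rho(x,y)$ is \emph{$r$-local} if $\rho(u,v)$ always has the same truth value in $G$ as in $G[B^G_r(u)\cup B^G_r(v)]$.

\begin{theorem}[Gaifman~\cite{Gaifman}]
\label{thm:gaifman}
Every formula $\psi(x,y)$ of quantifier rank $q$ over colored graphs is equivalent to a boolean combination of sentences and $7^q$-local formulas.
\end{theorem}

The \emph{$p$-type} of a tuple of vertices is the set of formulas of quantifier rank at most $p$ that it satisfies. For a fixed set of colors, vertices have only finitely many $p$-types. Moreover, the $p$-types of $u$ in $G_1$ and of $v$ in $G_2$ determine the $p$-type of $(u,v)$ in the disjoint union of $G_1$ and $G_2$, since an Ehrenfeucht--Fra\"iss\'e game can be played on the two parts separately.

Vertices $u,v$ of $G$ are \emph{$d$-separated by} $S\subseteq V(G)$ if $u\ne v$ and every path of length at most $d$ from $u$ to $v$ in $G$ contains a vertex of $S$, possibly as an endpoint. It is important that $d$ does not depend on $s$ in the next statement.

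\begin{corollary}[see~\cite{PST,Dreier,GGJPT}]
\label{cor:labels}
For every formula $\psi(x,y)$ there are $d\in\N$ and $c\colon\N\to\N$ with the following property. For every colored graph $G$ and every set $S$ of at most $s$ vertices, there is a labeling $\lambda\colon V(G)\to[c(s)]$ such that, among pairs $(u,v)$ that are $d$-separated by $S$, the truth of $\psi(u,v)$ in $G$ depends only on $(\lambda(u),\lambda(v))$.
\end{corollary}

\begin{proof}
Let $q$ be the quantifier rank of $\psi$, and set $r:=7^q$ and $d:=2r+1$. Obtain $G'$ from $G$ by giving the $j$-th vertex of $S$ a new color $P_j$, giving its neighbors a new color $R_j$, and then deleting all edges incident with $S$. For $|S|<j\le s$ these colors are empty. Obtain $\psi'$ from $\psi$ by replacing each atom $E(z,z')$ with
\[
E(z,z')\ \lor\ \bigvee_{j\in[s]}\Big(\big(P_j(z)\land R_j(z')\big)\lor\big(R_j(z)\land P_j(z')\big)\Big).
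\]
Then $G\models\psi(u,v)$ if and only if $G'\models\psi'(u,v)$. The formula $\psi'$ depends only on $\psi$ and $s$, and it still has quantifier rank $q$. Apply Theorem~\ref{thm:gaifman} to it, and let $p$ bound the quantifier ranks of the resulting $r$-local formulas. Let $\lambda(v)$ be the $p$-type of $v$ in $G'[B_r^{G'}(v)]$, and let $c(s)$ be the number of possible such types.

If $u,v$ are $d$-separated by $S$ in $G$, then their distance in $G'$ exceeds $2r+1$. Their $r$-balls in $G'$ are thus disjoint and have no edge between them, so $\lambda(u)$ and $\lambda(v)$ determine the truth values of the local formulas at $(u,v)$. The truth values of the sentences in $G'$ do not depend on $u$ and $v$.
\end{proof}

\subsection{Graph theory}

The \emph{cube} $Q_N$ has vertex set $[N]^3$, and two vertices are adjacent when they differ by $1$ in one coordinate and agree in the other two. It has maximum degree at most $6$ and diameter $3(N-1)$.

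A \emph{layering} of $G$ is a map $h\colon V(G)\to\Z$ with $|h(u)-h(v)|\le1$ for every edge $uv$. The set $h^{-1}(i)$ is \emph{layer $i$}. A path of length at most $d$ that starts in layer $i$ stays within layers $i-d,\ldots,i+d$.

\begin{theorem}[\cite{DMW}]
\label{thm:separator}
Let $G$ have Euler genus at most $g$ and let $W\subseteq V(G)$. There are a layering of $G$ and a set $S\subseteq V(G)$ with at most $2g+3$ vertices in each layer such that every component of $G-S$ contains at most $|W|/2$ vertices of $W$.
\end{theorem}

This is Theorem~12 together with Lemma~1 in the arXiv version of~\cite{DMW}. For completeness we recall the tree--cotree argument behind it.

\begin{proof}
A layering and a set $S$ that work for a supergraph of $G$ can be restricted to $G$. So we may assume that $G$ triangulates a surface of Euler genus at most $g$. Let $T$ be a breadth-first spanning tree of $G$, and layer $G$ by the distance from the root. A tree does not disconnect the surface, so the dual graph has a spanning tree $T'$ that crosses no edge of $T$. By Euler's formula, at most $g$ edges of $G$ are neither in $T$ nor crossed by $T'$; call them \emph{spare}.

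Assign each vertex of $W$ to one incident face. Let $f$ be a weighted centroid of $T'$, that is, a face such that each component of $T'-f$ is assigned at most $|W|/2$ vertices. Let $S$ consist of the three corners of $f$, the ends of the spare edges, and all their ancestors in $T$. Then $S$ has at most $2g+3$ vertices in each layer.

For a component $F$ of $T'-f$, let $\partial F$ be the set of edges of $G$ with a face of $F$ on exactly one side. Each edge of $\partial F$ is in $T$, is spare, or is a side of $f$. We claim that all ends of edges of $\partial F$ lie in $S$. Otherwise take a deepest end $v\notin S$. All edges of $\partial F$ at $v$ are in $T$, and going around $v$ we see that their number is even. So one of them leads to a child of $v$. This child is deeper than $v$ and is also outside $S$, a contradiction.

Hence, for each $v\notin S$, all faces around $v$ belong to one component of $T'-f$. Adjacent vertices share a face, so this component is the same throughout any component of $G-S$. The bound now follows from the choice of $f$.
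\end{proof}

\section{Separated edges}
\label{sec:separated}

Logic enters the rest of the proof only through the following lemma.

\begin{lemma}
\label{lem:key}
Let $H$ be an induced subgraph of $\psi(G)$ of maximum degree at most $\Delta$, and let $d$ and $c$ be given by Corollary~\ref{cor:labels} for $\psi$. Let $S$ be a set of at most $s$ vertices of $G$. If $u_1v_1,\ldots,u_mv_m$ are distinct edges of $H$ such that $u_i$ and $v_j$ are $d$-separated by $S$ in $G$ whenever $i\le j$, then $m\le\Delta^2c(s)$.
\end{lemma}

\begin{proof}
Take the labeling $\lambda$ from Corollary~\ref{cor:labels}. Fix a label that occurs among $v_1,\ldots,v_m$, and let $i$ be the least index such that $v_i$ has it. If $v_j$ has the same label, then both $(u_i,v_i)$ and $(u_i,v_j)$ are $d$-separated by $S$. As $u_iv_i$ is an edge of $H$, so is $u_iv_j$. Thus at most $\Delta$ distinct vertices among $v_1,\ldots,v_m$ have this label, and each of them lies on at most $\Delta$ edges of $H$. Summing over the $c(s)$ labels gives the bound.
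\end{proof}

\section{Small balanced cuts}
\label{sec:cuts}

We now prove Theorem~\ref{thm:cuts} by applying Lemma~\ref{lem:key} twice.

\begin{proof}[Proof of Theorem~\ref{thm:cuts}]
Let $g$ bound the Euler genus in $\C$, let $\psi$ be the formula of $\T$, and let $d$ and $c$ be given by Corollary~\ref{cor:labels}. Set
\[
a:=\Delta^2c(0)\qquad\text{and}\qquad b:=\Delta^2c\big((2g+3)(2d+1)\big).
\]
Let $G$ be a colored member of $\C$ such that $H$ is an induced subgraph of $\psi(G)$, and let $n:=|V(H)|\ge2$. Theorem~\ref{thm:separator} with $W=V(H)$ gives a layering $h$ of $G$ and a set $S$.

\medskip\noindent
(i) \emph{The graph $H$ meets at most $(2a+1)(2dD+1)$ layers.}
Call an edge $uv$ of $H$ \emph{long} if $|h(u)-h(v)|>d$. List the long edges as $u_1v_1,\ldots,u_mv_m$, where $h(u_i)<h(v_i)$ for all $i$ and $h(u_1)\le\cdots\le h(u_m)$. For $i\le j$ we have
\[
h(v_j)>h(u_j)+d\ge h(u_i)+d,
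\]
so $u_i$ and $v_j$ are $d$-separated by the empty set. By Lemma~\ref{lem:key}, $m\le a$.

Let $Z$ consist of the ends of the long edges and one arbitrary vertex of $H$, so that $1\le|Z|\le2a+1$. For any $v\in V(H)$, a shortest path in $H$ from $v$ to $Z$ has length at most $D$. It has no long edge, because only its last vertex is in $Z$. Hence $|h(v)-h(z)|\le dD$ for some $z\in Z$, which proves (i).

\medskip\noindent
(ii) \emph{There is a balanced cut $(X,Y)$ of $H$ such that, for every $i$, at most $b$ edges of $H$ join $X\cap h^{-1}(i)$ to $Y$.}
Partition $V(H)$ into its intersections with the components of $G-S$ and the single vertices of $V(H)\cap S$. Each part has size at most $n/2$. Form $X$ by adding parts one at a time until $|X|\ge n/4$, and let $Y:=V(H)\setminus X$. Then $|X|\le 3n/4$, so the cut is balanced. By construction, every path in $G$ from $X$ to $Y$ meets $S$.

Let $S_i$ be the part of $S$ in layers $i-d,\ldots,i+d$, so that $|S_i|\le(2g+3)(2d+1)$. A path of length at most $d$ in $G$ from $X\cap h^{-1}(i)$ to $Y$ stays within these layers, and therefore meets $S_i$. So every vertex of $X\cap h^{-1}(i)$ is $d$-separated by $S_i$ from every vertex of $Y$. Lemma~\ref{lem:key}, applied to the edges of $H$ between these two sets in any order, proves (ii).

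\medskip
By (i) and (ii), the cut $(X,Y)$ has size at most $b(2a+1)(2dD+1)$. Since $D\ge1$, we can take $K:=b(2a+1)(2d+1)$.
\end{proof}

The genus was used only in Theorem~\ref{thm:separator}. That theorem holds for graphs of layered treewidth at most $\ell$, with $\ell$ in place of $2g+3$~\cite[Lemma~1]{DMW}. Our proofs of Theorems~\ref{thm:main} and~\ref{thm:cuts} therefore apply unchanged to every class of bounded layered treewidth.

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:finish}

It remains to see that cubes have no small balanced cuts. This is well known, and we give the usual routing argument (see, for example,~\cite{Leighton}).

\begin{lemma}
\label{lem:cube}
Every balanced cut $(X,Y)$ of $Q_N$ has size at least $3N^2/16$.
\end{lemma}

\begin{proof}
There are at least $3N^6/16$ pairs $(u,v)\in X\times Y$. For each of them, walk from $u$ to $v$ by correcting the first coordinate, then the second, and then the third. Each such walk uses an edge of the cut. If the walk uses a given edge in direction $k$, then this edge determines the coordinates of $v$ before the $k$-th and the coordinates of $u$ after the $k$-th. These are two of the six coordinates of $(u,v)$, so each edge is used by at most $N^4$ walks.
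\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\T$ be any transduction, and let $K$ be given by Theorem~\ref{thm:cuts} for $\C$, $\T$ and $\Delta=6$. If $Q_N\in\T(\C)$ and $N\ge2$, then $Q_N$ has a balanced cut of size at most $3KN$. Lemma~\ref{lem:cube} gives $3N^2/16\le3KN$, that is, $N\le16K$. So $\T(\C)$ contains only finitely many cubes.
\end{proof}

\end{document}
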